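\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\def\de{\partial}
\def\e{\varepsilon}
\def\O{\Omega}
\def\R{\mathbb{R}}
\def\RN{\mathbb{R}^N}
\def\l{\lambda}
\def\la{\langle}
\def\ra{\rangle}
\def\M{\mathcal{M}}
\def\Nor{\mathcal{N}}
\def\Q{\mathcal{Q}}
\def\F{\mathcal{F}}
\def\K{\mathcal{K}}
\def\ov{\overline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Weingarten hypersurfaces and overdetermined problems in cones]{Weingarten hypersurfaces and fully nonlinear\\ overdetermined problems in cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a compact embedded hypersurface which meets a convex cone orthogonally and satisfies an arbitrary elliptic relation between its principal curvatures is a spherical cap. The cone need not be smooth or symmetric. We also prove Serrin's theorem in convex cones for all isotropic, fully nonlinear, uniformly elliptic equations.\\
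The first result fails for some arbitrarily small smooth perturbations of a convex cone. Its analogue holds in Riemannian cones whose link has sectional curvature greater than one, and fails in a Ricci-flat cone.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

Let $\Sigma\subsetneq\RN$, $N\geq2$, be an open cone, and call $O$ its vertex. In the whole space, the reflection method yields the theorems of Aleksandrov \cite{A} and Serrin \cite{Se} for very general isotropic elliptic equations. A convex cone usually has no symmetry, and the versions of these theorems known in cones rest on integral identities, which only special equations possess. The aim of this paper is to show that in a convex cone ellipticity and isotropy are still enough.

We first fix the setting. For a bounded domain $\O\subset\Sigma$ we put $\Gamma=\de\O\cap\Sigma$ and $\Gamma_1=\ov\O\cap\de\Sigma$. Adapting the terminology of Pacella and Tralli \cite{PT}, we call $\O$ \emph{sector-like} if $\Gamma$ is $C^2$ up to the boundary. This means that near each point of $\ov\Gamma$ we have $\O=\Sigma\cap\{\varrho<0\}$, where $\varrho$ is a $C^2$ function with $D\varrho\neq0$. We denote by $\nu$ the exterior unit normal on $\ov\Gamma$, and by $h$ the second fundamental form, positive on spheres.

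If $\Sigma$ is convex and $z\in\de\Sigma$, let $\Nor(z)$ be the set of exterior unit normals of the supporting hyperplanes at $z$. We say that $\Gamma$ \emph{meets $\de\Sigma$ orthogonally} if
\begin{equation}\label{ortho}
\la\nu_z,n\ra=0\qquad\mbox{for all }z\in\ov\Gamma\cap\de\Sigma,\ n\in\Nor(z).
\end{equation}
A \emph{spherical sector} is a set $\Sigma\cap B_R(p_0)$, $p_0\in\ov\Sigma$, such that $\Sigma$ coincides in $B_R(p_0)$ with a cone of vertex $p_0$.

For $0<\theta\leq\Theta$, let $\M(A)=\inf\{{\rm tr}(PA):\theta I\leq P\leq\Theta I\}$ be Pucci's minimal operator. A hypersurface is an \emph{elliptic Weingarten hypersurface} if $F(h)$ is constant on it, where $F$ is an orthogonally invariant function, defined on an invariant set of symmetric matrices, such that for some $\theta,\Theta$
\begin{equation}\label{ell}
F(A)-F(A')\geq\M(A-A').
\end{equation}
By compactness this covers every relation $f(\kappa_1,\ldots,\kappa_{N-1})={\rm const}$, where $f$ is symmetric and $C^1$, with positive partial derivatives, on a convex symmetric open set containing the principal curvatures of $\ov\Gamma$. No concavity, homogeneity or divergence structure is required. Our main result is the following.

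\begin{theorem}\label{main}
Let $\Sigma$ be any convex cone and let $\O$ be a sector-like domain. If $\Gamma$ is a connected elliptic Weingarten hypersurface which meets $\de\Sigma$ orthogonally, then $\O$ is a spherical sector $\Sigma\cap B_R(p_0)$.\\
In particular, if $\de\Sigma\smallsetminus\{O\}$ is smooth and $\Gamma_1\neq\emptyset$, then either $p_0=O$, or $\O$ is a half-ball based on a flat part of $\de\Sigma$.
\end{theorem}

Next we consider the partially overdetermined problem
\begin{equation}\label{serrin}
\begin{cases}
\F(D^2u,Du,u)=0&\mbox{in }\O,\\
u>0&\mbox{in }\ov\O\smallsetminus\ov\Gamma,\\
u=0,\quad \frac{\de u}{\de\nu}=-c<0&\mbox{on }\Gamma,\\
\la Du(z),n\ra=0&\mbox{for }z\in\Gamma_1,\ n\in\Nor(z).
\end{cases}
\end{equation}
We assume that $\F(QAQ^t,Qp,t)=\F(A,p,t)$ for every orthogonal matrix $Q$, and that
\begin{equation}\label{ellF}
\F(A,p,t)-\F(A',p',t')\geq\M(A-A')-L\big(|p-p'|+|t-t'|\big)
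\end{equation}
for $p,p',t,t'$ in bounded sets, on which the constants may depend. Examples are $\Delta u+f(u,|Du|)$ with $f$ locally Lipschitz, and the same expression with a Pucci operator in place of $\Delta$.

\begin{theorem}\label{thserrin}
Let $\Sigma$ be any convex cone and let $\O$ be a sector-like domain. Suppose that \eqref{serrin} has a solution $u\in C^2(\O)\cap C^1(\ov\O)$ which extends as a $C^2$ function to a neighborhood of $\ov\Gamma$. Then $\O$ is a spherical sector $\Sigma\cap B_R(p_0)$, and $u$ is a nonincreasing function of $|x-p_0|$.
\end{theorem}

Here $C^1(\ov\O)$ consists of restrictions of functions in $C^1(\RN)$. The regularity near $\ov\Gamma$ is a gluing condition, which we do not remove. For the torsion problem with orthogonal intersection it is the one given by \cite[Proposition 6.1]{PT}. The proof also yields a Gidas--Ni--Nirenberg theorem in convex sectors (Theorem \ref{gnn}).

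Spherical sectors remain isoperimetric in almost convex cones, by a result of Baer and Figalli \cite{BF}. Theorem \ref{main} has no such extension.

\begin{theorem}\label{almost}
Let $N\geq6$. There is a smooth family of cones $\Sigma_t\subset\RN$, smooth away from $O$ and with $\Sigma_0$ convex, with the following property. For a sequence $t\to0$, the cone $\Sigma_t$ contains a compact elliptic Weingarten radial graph which meets $\de\Sigma_t$ orthogonally and is not part of a sphere.
\end{theorem}

The function $F$ in these examples is piecewise linear in the principal curvatures, and depends on $t$. We do not know whether such examples exist in every nonconvex cone.

Finally, we consider the cone $C(S)=\big((0,\infty)\times S,\ dt^2+t^2g_S\big)$ over a closed connected Riemannian manifold $S$ of dimension $N-1\geq2$. For constant mean curvature, rigidity follows from a lower bound on the Ricci curvature of $S$ \cite{Mo,Br}. For general relations it is the sectional curvature that matters.

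\begin{theorem}\label{riem}
If all sectional curvatures of $S$ are greater than $1$, then every closed, connected, embedded elliptic Weingarten hypersurface of class $C^2$ in $C(S)$ is a slice $\{R\}\times S$.\\
The conclusion fails in the Ricci-flat cone over $S^2(1/2)\times S^3(1/\sqrt2)$.
\end{theorem}

We now compare these statements with earlier work. In smooth convex cones, Theorem \ref{main} is due to Choe and Park \cite{CP} for constant mean or higher order mean curvature; see also \cite{PT} for the mean curvature and \cite{Py} for wedges. Theorem \ref{thserrin} for $-\Delta u=1$ is proved in \cite{PT}, and Ciraolo and Roncoroni \cite{CR} treat quasilinear operators in divergence form with constant right-hand side, both under weaker regularity assumptions on $u$. In the whole space, the fully nonlinear Serrin theorem is due to Silvestre and Sirakov \cite{SS} and, for nonsmooth operators, to Sirakov \cite{Si}. The analogue in convex sectors of the theorem of \cite{GNN} was obtained in the plane by Berestycki and Pacella \cite{BP}, and is raised as a problem for $N\geq3$ in \cite{PT,CPP}. For special Weingarten relations in warped products we refer to \cite{BE,WX}. The role of the first Neumann eigenvalue in nonconvex cones, which we use for Theorem \ref{almost}, was shown in \cite{IPW}.

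The idea of the proofs is to move all hyperplanes at the same time. Two points $x\neq y$ are mirror images in a hyperplane whose signed distance from $O$ is
$$m(x,y)=\frac{|y|^2-|x|^2}{2|y-x|}.$$
Suppose that one of them lies on $\de\Sigma$ and is pushed along the inner normal. To first order the numerator does not change, because $\Sigma$ is a cone, and the denominator does not increase, because $\Sigma$ is convex. Thus $m$ satisfies a favorable boundary condition, although no single reflection does. One barrier then excludes all the degenerate contacts, both on $\de\Sigma$ and on the diagonal $x=y$, so that no corner lemma is needed. Varying two points in mirror directions is a known device: see \cite{IL,An} and, in probabilistic form, \cite{Ke,BK}. The distance from a fixed point to the critical hyperplanes also governs the estimates of Chow and Gulliver \cite{CG}.

Section \ref{prel} contains the notation and two lemmas. Theorems \ref{main} and \ref{thserrin} are proved in Sections \ref{secw} and \ref{secs}, Theorem \ref{almost} in Section \ref{seca}, and Theorem \ref{riem} in Section \ref{secr}.

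\section{Preliminaries}\label{prel}

We identify symmetric matrices with quadratic forms. The operator $\M$ is monotone, superadditive and positively homogeneous. Until the end of Section \ref{secs} the cone $\Sigma$ is convex. We fix $v\in\Sigma$ at distance at least $1$ from $\de\Sigma$. For $z\in\de\Sigma$ and $n\in\Nor(z)$ we have
\begin{equation}\label{normals}
\la n,z\ra=0,\qquad \la n,w\ra\leq0\ \mbox{ for }w\in\ov\Sigma,\qquad\la n,v\ra\leq-1.
\end{equation}
For $z\in\Sigma$ we set $\Nor(z)=\emptyset$. A vector $\zeta$ \emph{enters} at $z\in\ov\Sigma$ if $\la\zeta,n\ra<0$ for all $n\in\Nor(z)$. A curve leaving $z$ with such a velocity lies in $\Sigma$ for small positive times.

If $z\in\de\Sigma$, let $p$ be the point of least norm in the convex hull of $\Nor(z)$. Then $p\neq0$ by \eqref{normals}, and $\la p,n\ra\geq|p|^2$ on $\Nor(z)$. Hence $n_z=p/|p|$ belongs to $\Nor(z)$, and $-n_z$ enters at $z$. We put $n_z=0$ for $z\in\Sigma$.

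Let $\O$ be a sector-like domain satisfying \eqref{ortho}, and let $E=\ov{\Sigma\smallsetminus\O}$, so that $E\cap\ov\O=\ov\Gamma$. At $z\in\ov\Gamma$, an entering vector orthogonal to $\nu_z$ is the velocity of a curve in $\{\varrho=0\}$, and this curve lies in $\Gamma$ for small positive times. Consequently, from every $z\in\de\Sigma$ which lies in $\ov\O$, respectively in $E$, we can move with velocity $-n_z$ and remain in $\ov\O$, respectively in $E$.

For $x\neq y$ we write
$$d=|y-x|,\qquad e=\frac{y-x}{d},\qquad s=\frac{|y|^2-|x|^2}{2},\qquad m=\frac sd=\Big\la\frac{x+y}2,e\Big\ra,$$
$$\tau=\la v,x+y\ra,\qquad J\eta=\eta-2\la\eta,e\ra e,\qquad\eta^\perp=\eta-\la\eta,e\ra e .$$
Since $\ov\Gamma$ is compact and $C^2$, the form $h$ is bounded and
\begin{equation}\label{lip}
|\nu_x-\nu_y|+|\la\nu_y,e\ra|\leq Cd\qquad\mbox{for }x,y\in\ov\Gamma.
\end{equation}
The \emph{mirror variation} of $(x,y)$ in the direction $\eta$ is $t\mapsto(x+tJ\eta,y+t\eta)$. Along it $e$ and $m$ are constant, while $s$ and $\tau$ are affine, with $\dot s=2m\la e,\eta\ra$ and $\dot\tau=2\la v^\perp,\eta\ra$.

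Our barrier, defined for $s\geq0$, is
\begin{equation}\label{barrier}
g=s\phi,\qquad\phi=(1+Ks)^k\exp\big(k\tau+k\psi(y)\big).
\end{equation}
Here $K,k$ are large constants, and $\psi$ is a function with bounded first and second derivatives. Put
\begin{equation}\label{fq}
f=2me,\qquad q=2v^\perp+D\psi(y),
\end{equation}
\begin{equation}\label{bQ}
b=q+\frac{K}{1+Ks}f,\qquad\Q(\eta)=k^2s\la b,\eta\ra^2+2k\la f,\eta\ra\la b,\eta\ra .
\end{equation}
Along a mirror variation $\dot\phi=k\phi\la b,\eta\ra$. Therefore, for $x,y$ in a bounded set,
\begin{equation}\label{derg}
\dot g=\phi\big(\la f,\eta\ra+ks\la b,\eta\ra\big),\qquad\ddot g\geq\phi\big(\Q(\eta)-Cks|\eta|^2\big),
\end{equation}
with $C$ independent of $k$.

\begin{lemma}\label{alg}
For every $B\geq1$ there is $K>0$ such that, given $C,b_0>0$, the following holds for all large $k$. Let $s\geq0$, and let $f,q$ be vectors of a Euclidean space of dimension at most $N$, with
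$$|f|\leq B,\qquad|q|\leq B,\qquad|f|^2\geq B^{-1}-Bs.$$
Define $b$ and $\Q$ by \eqref{bQ}. If $\M(\Q)\leq C(1+ks)$, then $s>0$ and $|b|<b_0$.
\end{lemma}
\begin{proof}
Define $K$ by $2\theta K/B=2N\Theta B^2+1$. We have $|f|^2/(1+Ks)\geq B^{-1}-(B+K)s$, and so
\begin{align*}
\M(\Q)&\geq\theta k^2s|b|^2+k\Big(\frac{2\theta K|f|^2}{1+Ks}-2N\Theta B^2\Big)\\
&\geq k+ks\big(\theta k|b|^2-2\theta K(B+K)\big).
\end{align*}
Take $k>C$ with $\theta kb_0^2>2\theta K(B+K)+C$. Then the last expression exceeds $C(1+ks)$ whenever $s=0$ or $|b|\geq b_0$.
\end{proof}

Given a unit vector $e$ and $\l>0$, we shall write
$$a=\l e,\qquad\Pi=\{w:\la w,e\ra>\l\},\qquad\sigma=\mbox{the reflection in }\de\Pi .$$
Let $x,y\in\ov\Sigma$ with $x=\sigma y$, let $z$ be one of these two points, and let $n\in\Nor(z)$. By \eqref{normals},
\begin{equation}\label{flat}
\la z-a,n\ra=0\quad\Longrightarrow\quad\la e,n\ra=0\ \mbox{ and }\ n\in\Nor(x)\cap\Nor(y).
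\end{equation}
Let $\Sigma_e\supset\Sigma$ be the intersection of the open supporting half-spaces of $\Sigma$ whose boundary contains $e$, or $\RN$ if there are none. This set is open, convex and invariant under translations along $e$. It is thus a cone of vertex $a$, symmetric under $\sigma$.

\begin{lemma}\label{sphere}
Let $U$ be a nonempty relatively open subset of $\de B_r(a)\cap\Pi$ with $U\cup\sigma U\subset\Sigma$. Suppose that every point of $(\ov U\smallsetminus U)\cap\Pi$ lies on a supporting hyperplane of $\Sigma$ which contains $e$. Then $U=\Sigma\cap\de B_r(a)\cap\Pi$, the set $U\cup\sigma U$ is dense in $\Sigma\cap\de B_r(a)$, and $\Sigma\cap B_r(a)=\Sigma_e\cap B_r(a)$.
\end{lemma}
\begin{proof}
Since $\Sigma_e\cap\Pi$ is a convex cone of vertex $a$, the set $\Sigma_e\cap\Pi\cap\de B_r(a)$ is connected. By hypothesis $U$ is open and closed in it, so the two sets coincide. This gives the first two assertions. Every point of $\Sigma_e\cap B_r(a)$ lies on a segment $[\sigma y,y]$ with $y\in U$, and therefore belongs to $\Sigma$.
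\end{proof}

\section{Weingarten hypersurfaces in convex cones}\label{secw}

\begin{proof}[Proof of Theorem \ref{main}]
Set
$$\l=\sup\{m(x,y):x\in E,\ y\in\ov\O,\ x\neq y\}.$$
This is finite, since $m\leq(|x|+|y|)/2$, and $m>0$ only if $|x|<|y|$. If $\l\leq0$, then $|y|\leq|x|$ for all $x\in E$ and $y\in\ov\O$, so $\O=\Sigma\cap B_R(O)$. We assume from now on that $\l>0$.

We call \emph{extremal triple} any limit $(x,y,e)$ of a sequence $(x_j,y_j,e_j)$ along which $m\to\l$. These triples form a compact set. For each of them $x=\sigma y$, and we put $r=|x-a|=|y-a|$. The case $x=y$ is allowed.

\smallskip
\noindent{\it Step I. There is $r_0>0$ such that $r\geq r_0$ for all extremal triples.}

If $w\in\Gamma$ and $e'$ is a unit vector with $\la e',\nu_w\ra<0$, the pairs $(w,w+te')$ show that $\la w,e'\ra\leq\l$. By continuity the same holds for tangent $e'$. Hence
\begin{equation}\label{tang}
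|w|^2-\la w,\nu_w\ra^2\leq\l^2\qquad\mbox{on }\Gamma.
\end{equation}
By compactness it suffices to exclude $r=0$, that is $x=y=a\in\ov\Gamma$. In that case $\varrho(x_j)\geq0\geq\varrho(y_j)$ gives $\la e,\nu_a\ra\leq0$.

If $\la e,\nu_a\ra<0$, then $(1+t)a\in\ov\O$ for small $t>0$ and $m(a,(1+t)a)>\l$, which is impossible. If $\la e,\nu_a\ra=0$, then $e-n_a$ enters at $a$ and is orthogonal to $\nu_a$. Along a curve $w(t)\in\Gamma$ with this initial velocity, $|w|^2=\l^2+2\l t+o(t)$ and $\la w,\nu_w\ra=O(t)$. This contradicts \eqref{tang}.

\smallskip
\noindent{\it Step II. There is an extremal triple with $x\neq y$ and $x,y\in\Gamma$.}

We use the barrier \eqref{barrier} with $\psi=0$. Suppose that $x,y\in\ov\Gamma$ and $\l/2\leq m\leq\l$. By \eqref{lip}, the projections on $T=\nu_y^\perp$ of the vectors \eqref{fq} satisfy the hypotheses of Lemma \ref{alg}, with $B$ depending only on $\O$ and $v$. This fixes $K$. Below, $C$ is independent of $k$ and $\e$, and $\e>0$ is small depending on $k$.

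We maximize
$$\Psi_\e=s-\l d+\e g=d\,(m-\l+\e m\phi)$$
on the compact set $\{(x,y)\in E\times\ov\O:s\geq0\}$. By the definition of $\l$ the maximum is positive. At a maximum point, therefore,
\begin{equation}\label{near}
s>0,\qquad0\leq\l-m<\e m\phi .
\end{equation}
In particular the maximum points approach the set of extremal triples as $\e\to0$. Regarding $g$ as a function of $(s,\tau)$, we have $g_\tau=ks\phi>0$ and
\begin{align*}
Y&:=D_y\Psi_\e=(1+\e g_s)y-\l e+\e g_\tau v,\\
X&:=-D_x\Psi_\e=(1+\e g_s)x-\l e-\e g_\tau v.
\end{align*}

Neither point lies on $\de\Sigma$. Indeed, if $y\in\de\Sigma$, then by \eqref{normals}
$$\la D_y\Psi_\e,n_y\ra=\frac\l d\la x,n_y\ra+\e g_\tau\la v,n_y\ra<0,$$
and moving $y$ with velocity $-n_y$ increases $\Psi_\e$. If $x\in\de\Sigma$, the same formula holds with $x$ and $y$ exchanged.

By Step I, $\alpha=|X|$ and $\beta=|Y|$ are at least $r_0/2$. It follows that $x,y\in\Gamma$, $X=\alpha\nu_x$ and $Y=\beta\nu_y$. Put $\omega=\e\phi(1+ks)$. From the identity $x-\l e-J(y-\l e)=2(m-\l)e$ and from \eqref{near} we get $|X-JY|\leq C\omega$. Together with \eqref{lip}, this gives
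\begin{equation}\label{mismatch}
|\alpha-\beta|\leq C\omega,\qquad\delta:=|\nu_x-J\nu_y|\leq C\min\{\omega,d\}.
\end{equation}
Composing $J$ with a rotation, we find an orthogonal map $Q$ with $Q\nu_y=\nu_x$ and $|Q-J|\leq\delta$.

Let $\eta\in T$ be a unit vector and $\xi=Q\eta$. We move $x$ and $y$ on $\Gamma$ with velocities $\xi$ and $\eta$. The second order condition at the maximum reads
\begin{equation}\label{second}
\beta h_y(\eta)-\alpha h_x(\xi)\geq(1+\e g_s)\big(|\eta|^2-|\xi|^2\big)-\frac\l d\big|(\eta-\xi)^\perp\big|^2+\e D^2_{s,\tau}g\,(\dot s,\dot\tau).
\end{equation}
The first term on the right vanishes. Since $(\eta-J\eta)^\perp=0$, the second is at least $-\l\delta^2/d\geq-C\omega$. In the third, $(\dot s,\dot\tau)$ differs by $O(\delta)$ from its value along the mirror variation, and $\delta\to0$ as $\e\to0$. By \eqref{derg}, this term is thus at least $\e\phi\Q(\eta)-C\omega$. As $h$ is bounded, we conclude that
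$$\beta\,(h_y-Q^*h_x)\geq\e\phi\,\big(\Q-C(1+ks)I\big)\qquad\mbox{on }T.$$
On the other hand $F(h_y)=F(Q^*h_x)$, so $\M(h_y-Q^*h_x)\leq0$ by \eqref{ell}. Hence
\begin{equation}\label{key}
\M(\Q|_T)\leq C(1+ks).
\end{equation}

We now fix $k$ as in Lemma \ref{alg}, for this $C$ and $b_0=1$, and let $\e\to0$. A subsequence converges to an extremal triple with $x,y\in\ov\Gamma$, $x-a=r\nu_x$ and $y-a=r\nu_y$, for which \eqref{key} holds. By the lemma $s>0$, and the projection of $b$ on $T$ has length less than $1$.

Suppose that $z\in\{x,y\}$ lies on $\de\Sigma$, and let $n\in\Nor(z)$. By \eqref{ortho} and \eqref{flat}, $n$ is orthogonal to $e$ and belongs to $T$. Then $\la b,n\ra=2\la v,n\ra\leq-2$, a contradiction. This proves Step II.

\smallskip
\noindent{\it Step III. Conclusion.}

We keep $e$, $a$ and $r$ from Step II, and consider the nonempty set
$$Z=\{y\in\Sigma\cap\ov\O\cap\Pi:\ \sigma y\in\Sigma\smallsetminus\O\}.$$
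For $y\in Z$ the pair $(\sigma y,y)$ maximizes $s-\l d$ on $E\times\ov\O$. The first order conditions give
\begin{equation}\label{radial}
y,\sigma y\in\Gamma,\qquad\nu_y=\frac{y-a}{|y-a|},\qquad\nu_{\sigma y}=\frac{\sigma y-a}{|y-a|}.
\end{equation}
In particular $Z$ does not meet $\O$. So near $y\in Z$ we have $\O\subset\sigma\O$, and $\Gamma$ touches $\sigma\Gamma$ from one side.

Write both hypersurfaces as graphs over their common tangent plane. In an orthonormal frame, the second fundamental form of the graph of $w$ is $-P(Dw)D^2w\,P(Dw)$, with $P$ smooth and positive definite. By \eqref{ell}, the nonnegative difference of the two functions is a supersolution of a linear uniformly elliptic equation with bounded coefficients. By the strong maximum principle it vanishes near the contact point. Thus $Z$ is open in $\Gamma$, and by \eqref{radial} the function $|y-a|$ is locally constant on $Z$.

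The set $U=Z\cap\de B_r(a)$ is therefore open in the sphere. If $y\in(\ov U\smallsetminus U)\cap\Pi$, then $y$ or $\sigma y$ lies on $\de\Sigma$, and the formulas for the normals in \eqref{radial} persist. By \eqref{ortho} and \eqref{flat}, Lemma \ref{sphere} applies. It shows that $\Sigma\cap B_r(a)$ is a spherical sector and that $\Gamma\supset\Sigma\cap\de B_r(a)$. Since $\Gamma$ is connected, equality holds, and $\O=\Sigma\cap B_r(a)$.
\end{proof}

\section{Overdetermined problems in convex cones}\label{secs}

\begin{proof}[Proof of Theorem \ref{thserrin}]
Since $Du=-c\nu$ on $\ov\Gamma$, condition \eqref{ortho} holds. We extend $u$ by zero to $\ov\Sigma$, and set
$$\l=\sup\{m(x,y):x,y\in\ov\Sigma,\ u(y)>u(x)\}<\infty.$$
If $\l\leq0$, then $u(y)\leq u(x)$ whenever $|x|\leq|y|$, and the theorem holds with $p_0=O$. Assume that $\l>0$, and consider the compact set
$$\K=\{(x,y)\in\ov\Sigma\times\ov\O:s\geq\l d\}.$$
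Let $(x,y)\in\K$ with $x\neq y$, and let $x'$ be interior to the segment $[x,y]$. Then $m(x',y)>\l$, so $u(x'')\geq u(y'')$ for all $x'',y''\in\ov\Sigma$ close to $x',y$. Taking $y''\in\O$, we find that
\begin{equation}\label{segment}
[x,y]\subset\ov\O\quad\mbox{and}\quad u(x)\geq u(y)\qquad\mbox{for }(x,y)\in\K.
\end{equation}

\smallskip
\noindent{\it Step I. There is no $\gamma>0$ such that $u(x)-u(y)\geq\gamma d$ on $\K$.}

Suppose that there is one. Take pairs $(x_j,y_j)$ with $u(y_j)>u(x_j)$ and $m_j\to\l$. A limit pair belongs to $\K$, so it must have the form $(z,z)$. We may assume that $e_j\to e$, and then $\la z,e\ra=\l$. Each segment $[x_j,y_j]$ contains a point where $u>0$ and $\la Du,e_j\ra>0$. Hence
\begin{equation}\label{sign}
\la Du(z),e\ra\geq0 .
\end{equation}

If $z\neq\l e$, replace $x_j$ by $(1-td_j)x_j$, with $t>0$. The directions of the new pairs tend to $e_t=(e+tz)/|e+tz|$, and $\la z,e_t\ra>\l$. So these pairs eventually belong to $\K$, and $\la Du(z),e_t\ra\leq-\gamma$. Letting $t\to0$ we contradict \eqref{sign}.

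If $z=\l e$, let $\zeta=e-n_z-\nu_z$, where the last term is omitted if $z\notin\ov\Gamma$. This vector enters at $z$. When $z\in\ov\Gamma$, \eqref{sign} gives $\la\nu_z,e\ra\leq0$, so that $\la\zeta,\nu_z\ra<0$. In both cases $\la\zeta,e\ra\geq1$. For small $t>0$ the point $y=z+t\zeta$ thus lies in $\O$ and has $|y|>\l$. The pairs $((1-t')y,y)$ belong to $\K$ for small $t'>0$, whence $\la Du(y),y/|y|\ra\leq-\gamma$. Letting $t\to0$ we contradict \eqref{sign} again.

\smallskip
\noindent{\it Step II. An interior contact.}

Fix $t_0>0$ so small that on $\O_0=\ov\O\cap\{u\leq2t_0\}$ the function $u$ is $C^2$ and $|Du|\geq c/2$. We have
\begin{equation}\label{grad}
\big||Du|^2-c^2\big|\leq Cu\qquad\mbox{in }\O_0 .
\end{equation}
Indeed, near $z\in\ov\Gamma$ the vector $\nu_z-n_z$ enters, and $u$ decreases along it at rate at least $c/2$. So a point $x\in\ov\O$ near $z$ is within distance $Cu(x)$ of $\ov\Gamma$, and $Du$ is Lipschitz on $\O_0$.

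In \eqref{barrier} we take $\psi=K_1\chi(u)$, where $\chi$ is smooth, $\chi(t)=t$ near $0$, and $\chi$ is constant for $t\geq t_0$. Write $p=Du(y)$ and $p'=Du(x)$. Consider pairs in $\K$ with $y\in\ov\Gamma$, $x\in\O_0$, $x\neq y$ and $\la p,Jp'\ra\geq0$. For $\eta_0=p+Jp'$ we have $\la p,\eta_0\ra\geq c^2$ and
\begin{equation}\label{eta}
|\la f,\eta_0\ra|=2m|\la e,p-p'\ra|\leq C_0s,\qquad\la b,\eta_0\ra\geq K_1c^2-2|v||\eta_0|-C_0\geq1.
\end{equation}
Here $C_0$ depends only on $u$, and the last inequality is our choice of $K_1$, which does not depend on $K$. We then fix $K$ by Lemma \ref{alg}, applied in $\RN$, noting that $|f|\geq2\l$ on $\K$. As before, $C$ is independent of $k$ and $\e$, and $\e$ is small depending on $k$.

By Step I, the function $\Phi_\e=u(y)-u(x)+\e g$ has a positive maximum on $\K$. At a maximum point
\begin{equation}\label{small}
s>0,\qquad0\leq u(x)-u(y)<\e g.
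\end{equation}
By \eqref{segment}, we may differentiate $\Phi_\e$ along any curve in $\K$.

Suppose that $z\in\{x,y\}$ lies on $\de\Sigma$, and move it with velocity $-n_z$. To first order $u$, $\psi$ and $s$ do not change, $d$ does not increase, and $\tau$ increases. Hence $\dot m\geq0$ and $\dot\Phi_\e>0$. If we also move $x$ towards $y$ with a small speed, we get $\dot m>0$ and keep $\dot\Phi_\e>0$. The pair then stays in $\K$, which contradicts maximality. So $x,y\in\Sigma$.

Along a mirror variation,
\begin{equation}\label{first}
\dot\Phi_\e=\la p-Jp',\eta\ra+\e\phi\big(\la f,\eta\ra+ks\la b,\eta\ra\big).
\end{equation}
Suppose that $y\in\Gamma$. Then $x\in\O_0$ by \eqref{small}, and $\dot\Phi_\e\leq0$ whenever $\la p,\eta\ra>0$. The choice $\eta=p$ shows that $\la p,Jp'\ra\geq0$. We may then choose $\eta=\eta_0$, and \eqref{grad}--\eqref{small} give
$$0\geq|p|^2-|p'|^2+\e g(k-C_0)\geq\e g(k-C).$$
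This is false for large $k$. Therefore $y\in\O$, and $x\in\O$ by \eqref{small}.

All mirror variations are now admissible. From \eqref{first} and \eqref{derg} we obtain
$$|p-Jp'|\leq C\e\phi(1+ks),\qquad JD^2u(x)J-D^2u(y)\geq\e\phi\,(\Q-CksI).$$
By the invariance of $\F$, \eqref{ellF} and \eqref{small}, it follows that $\M(\Q)\leq C(1+ks)$. We fix $k$ large as in Lemma \ref{alg}, with
$$b_0=\min\Big\{1,\ \frac1{2c},\ \frac{2K\l}{1+K\max_\K s}\Big\},$$
and let $\e\to0$. A limit pair satisfies $s>0$, $|b|<b_0$, $u(x)=u(y)$ and $p=Jp'$.

The Lagrange multipliers of the constraint $s-\l d\geq0$ stay bounded, because $\la y-\l e,e\ra\geq d/2$. Hence in the limit
\begin{equation}\label{mult}
Du(y)=-\mu(y-a),\qquad Du(x)=-\mu(x-a),\qquad\mu\geq0,
\end{equation}
and $m=\l$ if $\mu>0$. The bound $|b|<b_0$ has three consequences.
\begin{itemize}
\item[(i)] $D\psi(y)\neq0$, since otherwise $\la b,e\ra=2Km/(1+Ks)\geq b_0$. Thus $u(y)<t_0$, $\mu>0$ and $x=\sigma y$.
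\item[(ii)] $y\notin\ov\Gamma$, since otherwise $\la b,2p\ra\geq1$ by \eqref{eta}.
\item[(iii)] $x,y\notin\de\Sigma$. Otherwise, by the Neumann condition, \eqref{mult} and \eqref{flat}, there is $n\in\Nor(y)$ orthogonal to $e$, and $\la b,n\ra=2\la v,n\ra\leq-2$.
\end{itemize}
We have found $e$ and a point $y_0\in\O\cap\Pi$ with $\sigma y_0\in\O$ and $u(\sigma y_0)=u(y_0)<t_0$.

\smallskip
\noindent{\it Step III. Conclusion.}

On $\O\cap\Pi\cap\sigma\Sigma$ the function $w=u\circ\sigma-u$ is nonnegative and satisfies $\M(D^2w)\leq L(|Dw|+w)$. By the strong maximum principle its zero set $Z$ is open. For $y\in Z$ the pair $(\sigma y,y)$ maximizes $\Phi_0$ on $\K$, so \eqref{mult} holds with some $\mu=\mu(y)\geq0$. Hence, locally on $Z$, $u$ is a nonincreasing function of $|y-a|$.

We observe that any $y\in(\ov Z\smallsetminus Z)\cap\Pi$ with $0<u(y)<t_0$ lies on a supporting hyperplane containing $e$. Indeed, one of the points $y,\sigma y$, say $z$, lies on $\de\Sigma$. There $Du(z)$ is nonzero and parallel to $z-a$, so \eqref{flat} applies.

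Follow the ray from $a$ through $y_0$ outwards, starting at $y_0$, up to the first point $y_1\notin Z$. Put $R=|y_1-a|$. Along the way $u$ decreases. If $u(y_1)>0$, a supporting hyperplane would contain $a$ and $y_1$, and hence $y_0\in\Sigma$. So $u(y_1)=0$.

For $y'\in[y_0,y_1)$ and $\rho=|y'-a|$, the observation above lets us apply Lemma \ref{sphere} to $U=Z\cap\de B_\rho(a)\cap\{u=u(y')\}$. We find that $u=u(y')$ on $\Sigma\cap\de B_\rho(a)$, that $Z\supset\Sigma\cap\de B_\rho(a)\cap\Pi$, and that $\Sigma\cap B_\rho(a)=\Sigma_e\cap B_\rho(a)$.

Letting $\rho\to R$, we see that $\Sigma\cap B_R(a)$ is a $\sigma$-symmetric spherical sector and that $u=0$ on $\Sigma\cap\de B_R(a)$. As $\O$ is connected, it lies in this sector. Hence $Z$ is open and closed in $\O\cap\Pi$. When a point of $Z$ moves towards $a$, $u$ does not decrease, so the point remains in $Z$. It follows that $Z=\Sigma\cap B_R(a)\cap\Pi$. By reflection and continuity, $u$ is a positive nonincreasing function of $|x-a|$ in $\Sigma\cap B_R(a)$, and this set is $\O$.
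\end{proof}

If the domain is already known to be a sector, the overdetermined condition can be dropped.

\begin{theorem}\label{gnn}
Let $\Sigma$ be any convex cone, $\O=\Sigma\cap B_R(O)$ and $\F(0,0,0)\geq0$. Suppose that $u\in C^2(\O)\cap C^1(\ov\O)$ satisfies all the conditions in \eqref{serrin} except $\frac{\de u}{\de\nu}=-c$. Then $u$ is a nonincreasing function of $|x|$.
\end{theorem}
\begin{proof}
We have $\M(D^2u)\leq L(|Du|+u)$. For large $\gamma$, the function $w=\exp(-\gamma|x|^2)-\exp(-\gamma R^2)$ satisfies $\M(D^2w)>L(|Dw|+w)$ on $\{R/2\leq|x|\leq R\}$. Choose $\delta>0$ such that $u>\delta w$ on $\ov\Sigma\cap\{|x|\leq R/2\}$.

Suppose that $u<\delta w$ somewhere. For small $\e$, the function $u-\delta w-\e\la v,x\ra$ then attains its minimum at a point where $u<\delta w$. This point is not on $\de\Sigma$, where the function decreases along $-n_x$. At an interior minimum the two differential inequalities are incompatible for small $\e$. Hence $u\geq\delta'(R^2-|x|^2)$ for some $\delta'>0$.

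We now repeat the previous proof with $\psi=0$, assuming $\l>0$. Step I is unchanged, because $\frac{\de u}{\de\nu}<0$ on $\ov\Gamma$. In Step II, $y\in\Gamma$ would give $u(x)\geq2\delta's$, against \eqref{small}. So we reach (i), which is absurd for $\psi=0$. Therefore $\l\leq0$.
\end{proof}

\section{Almost convex cones}\label{seca}

Our counterexamples use the following remark. Order the principal curvatures increasingly, and let $H$ be their sum. By the min-max formula $\kappa_3$ is a nondecreasing function of $h$. Hence
\begin{equation}\label{median}
F=H+\gamma\kappa_3,\qquad\gamma\geq0,
\end{equation}
satisfies \eqref{ell}, with $\theta=1$ and $\Theta=1+\gamma$. If there are at least five principal curvatures, and all but at most two of them coincide, then their common value is $\kappa_3$. In this situation $F$ acts like the mean curvature in a higher dimension.

\begin{proof}[Proof of Theorem \ref{almost}]
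Let $f_0$ be a smooth, even, concave function with $f_0=1$ on $[-\frac12,\frac12]$ and $f_0(1)=0$. Let $\chi$ be smooth, even and supported in $[-\frac12,\frac12]$, with $0\leq\chi(\xi)\leq\xi^2$ and $\chi(\xi)=\xi^2$ near $0$. For $0\leq t<1$ and $l\geq4$, put $f_t=f_0+t\chi$ and
$$\Sigma^l_t=\{(x_1,x_2,z)\in\R^2\times\R^l:\ x_1>0,\ |z|^2<x_1^2f_t(x_2/x_1)\}.$$
The links $D_t=\Sigma_t^l\cap S^{l+1}$ are smooth and $O(l)$-invariant, and $\Sigma^l_0$ is convex. We set $\Sigma_t=\Sigma^{N-2}_t$, and fix an arbitrarily small $t_1\in(0,1)$.

\smallskip
\noindent{\it Step I. An eigenvalue crossing.}

Let $\mu(t)$ be the first positive Neumann eigenvalue of $D_t$ on invariant functions. On a convex domain of $S^{l+1}$ which is not a hemisphere, the first positive Neumann eigenvalue exceeds $l+1$ \cite{E}. So $\mu(0)>l+1$. We claim that $\mu(t_1)<l+1$ for large $l$.

Use on $S^{l+1}$ the coordinates $\rho=|z|$ and $\vartheta=\arctan(x_2/x_1)$. Up to a constant the measure is $\rho^{l-1}d\rho\,d\vartheta$, and $D_{t_1}=\{\rho<\rho_*(\vartheta)\}$, where
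$$\frac{\rho_*^2}{1-\rho_*^2}=\cos^2\vartheta\,f_{t_1}(\tan\vartheta).$$
The function $\rho_*$ attains its maximum only at $\vartheta=0$, and
$$\sqrt2\,\rho_*(\vartheta)=1-\tfrac{1-t_1}4\vartheta^2+O(\vartheta^4).$$
The test function $\vartheta$ has zero mean, and $|\nabla\vartheta|^2=(1-\rho^2)^{-1}\leq2$. By Laplace's method, as $l\to\infty$,
$$\mu(t_1)\leq\frac{2\int\rho_*^l\,d\vartheta}{\int\vartheta^2\rho_*^l\,d\vartheta}=\big(1-t_1+o(1)\big)\,l .$$
This proves the claim. We fix such an $l>N-2$.

\smallskip
\noindent{\it Step II. A nonspherical CMC graph in $\R^{l+2}$.}

The radial graph $\{\exp(w(x))\,x:x\in D_t\}$ has constant mean curvature and meets the cone orthogonally exactly when $w$ is a critical point of
$$\Big(\int_{D_t}\exp((l+1)w)\sqrt{1+|\nabla w|^2}\Big)\Big(\int_{D_t}\exp((l+2)w)\Big)^{-\frac{l+1}{l+2}}.$$
By symmetry and scale invariance, we may restrict to invariant functions of zero mean. The second variation at the critical point $w=0$ is a positive multiple of $\int_{D_t}\big(|\nabla w|^2-(l+1)w^2\big)$.

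The maps $z\mapsto z\sqrt{1+t\chi(x_2/x_1)}$ identify $D_0$ with $D_t$, analytically in $t$. So the invariant eigenvalues form analytic branches \cite[Chapter VII]{Ka}, none of which equals $l+1$ at $t=0$. Hence $l+1$ is an eigenvalue for only finitely many $t\in[0,t_1]$, and $\mu(t)-(l+1)$ changes sign at some $t_*\in(0,t_1)$.

We apply the standard bifurcation argument for gradient problems (see \cite{SW}). The Lyapunov--Schmidt reduction at $t_*$, in H\"older spaces, gives a smooth family of functions on a neighborhood of $0$ in the finite dimensional kernel. Their critical points correspond to those of the functional. The origin is a nondegenerate minimum on one side of $t_*$, and a nondegenerate critical point of positive index on the other. If it were the only critical point in a fixed ball for all $t$ near $t_*$, its Conley index would be constant, which is not the case. So for some $t\in(0,t_1)$ there is a nonconstant, smooth, invariant critical point $w$.

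\smallskip
\noindent{\it Step III. Restriction to $\RN$.}

Intersect the graph of $w$ with $\R^2\times\R^{N-2}$. We obtain a radial graph $\Gamma\subset\Sigma_t$ which meets $\de\Sigma_t$ orthogonally. The two hypersurfaces are generated by the same profile surface. Where $z\neq0$, they have the two curvatures of the profile, and one rotational curvature, of multiplicity $l-1$ and $N-3$ respectively. Since $N\geq6$, on $\Gamma$ the rotational curvature is $\kappa_3$. Thus $H+(l-N+2)\kappa_3$ is constant on $\Gamma$.

If $\Gamma$ were part of a sphere, its center would lie on every tangent hyperplane of $\de\Sigma_t$, and so would be $O$. This is impossible because $w$ is not constant.
\end{proof}

\section{The case of Riemannian cones}\label{secr}

\begin{proof}[Proof of Theorem \ref{riem}]
Let $\Gamma$ be the hypersurface. We add the vertex $O$ to $C(S)$, and write $|x|$ for the distance from $O$. Every loop of $C(S)$ can be dilated away from $\Gamma$, so $\Gamma$ separates. Let $\O$ be the bounded side and $E$ its complement. Since ${\rm diam}\,S<\pi$, minimal geodesics between points of $C(S)$ avoid $O$. The sectional curvature of $C(S)$ is nonnegative, and is positive on every plane which does not contain $\de_t$.

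Given $x\neq y$, we choose a minimal geodesic $\gamma$ from $x$ to $y$, of length $d$ and unit velocity $e$. We identify the tangent spaces along $\gamma$ with $\RN$ by parallel transport. The Hessian of $|x|^2/2$ is the metric. Hence the values $\bar x,\bar y$ of the field $t\de_t$ at $x,y$ satisfy $\bar y-\bar x=de$, and $|\exp_x\xi|=|\bar x+\xi|$ for small $\xi$. The notation of Section \ref{prel} applies to the pair $(\bar x,\bar y)$.

Define $\l$ as in Section \ref{secw}. If $\l\leq0$, then $\Gamma$ is a slice. Suppose that $\l>0$. Maximizing sequences stay away from $O$, because $m(O,y)$ increases when the first point moves towards $y$. Step I of Section \ref{secw}, with $n_a=0$, gives $r=|\bar y-\l e|\geq r_0>0$ at their limits. We now maximize
$$\Psi_\e=s-\l d+\e(s+kG),\qquad G=d^2-(|y|-|x|)^2=|\bar x||\bar y|\,\Big|\frac{\bar x}{|\bar x|}-\frac{\bar y}{|\bar y|}\Big|^2,$$
on $\{(x,y)\in E\times\ov\O:s\geq0\}$. The maximum is positive. At a maximum point $d>0$ and $0\leq\l-m<\e(m+kG/d)$.

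For small $\xi,\eta$ let $V(t)=(1-t/d)\xi+(t/d)\eta$. The formulas for the first and second variation of length, applied to the curve $\exp_{\gamma(t)}V(t)$, give
$${\rm dist}(\exp_x\xi,\exp_y\eta)\leq|de+\eta-\xi|-\tfrac12\mathcal R(\xi,\eta)+o(|\xi|^2+|\eta|^2),$$
where $\mathcal R(\xi,\eta)=\int_0^d\sec(V,e)|V^\perp|^2dt\geq0$. As a function of $|x|$, $|y|$ and $d$, the function $\Psi_\e$ has $d$-derivative at most $-\l/2$. So the maximum persists when the distance is replaced by this upper bound.

The computation of Section \ref{secw} can then be repeated, with $\omega=\e(1+kG/d+k|DG|)$. Here the derivatives of $G$ are the Euclidean ones at $(\bar x,\bar y)$. We find that $x,y\in\Gamma$, that \eqref{mismatch} holds, and that for unit vectors $\eta\in T$
\begin{equation}\label{secondR}
\beta\,(h_y-Q^*h_x)(\eta)\geq\tfrac\l2\mathcal R(Q\eta,\eta)+\e kD^2G(Q\eta,\eta)-C\omega,
\end{equation}
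with $C$ independent of $k$. Moreover $\M(h_y-Q^*h_x)\leq0$. We let $\e\to0$ along a subsequence, so that $Q\to J$ and $\nu_y=(\bar y-\l e)/r$ in the limit. There are two cases.

Suppose that the limits $\bar x,\bar y$ are linearly independent. By \eqref{secondR}, the nonnegative form $\mathcal R(J\eta,\eta)$ vanishes on $T$. Since $N\geq3$, there is a unit vector $\eta$ orthogonal to $\bar x$ and $\bar y$, and it belongs to $T$. For this vector $V\equiv\eta$, and the plane spanned by $\eta$ and $e$ never contains the radial vector $\bar x+te$. So $\mathcal R(J\eta,\eta)>0$, a contradiction.

Otherwise $\bar x$ and $\bar y$ are positive multiples of each other. Then $G/d\to0$ and $DG\to0$, so $\omega/\e\to1$. Discarding $\mathcal R$ in \eqref{secondR} and dividing by $\e$, we obtain $k\M(\mathcal G|_T)\leq C$, where
$$\mathcal G(\eta)=D^2G(J\eta,\eta)=2|\bar x||\bar y|\,\Big|\frac{PJ\eta}{|\bar x|}-\frac{P\eta}{|\bar y|}\Big|^2$$
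and $P$ is the projection orthogonal to $\bar x$.

If $d>0$, then $e=\nu_y$ is radial and $d=2r$. Hence $\mathcal G(\eta)=8r^2/(|\bar x||\bar y|)$ for every unit $\eta\in T$. If $d=0$, then $e\in T$ and $\mathcal G(e)=8r^2/|\bar x|^2$. In both cases $\M(\mathcal G|_T)$ has a positive lower bound independent of $k$. For large $k$ this is a contradiction, and the first assertion is proved.

\smallskip
For the second assertion, let $S=S^2(1/2)\times S^3(1/\sqrt2)$. Its Ricci tensor is $4g_S$, so $C(S)$ is Ricci-flat. Consider the graph $t=\exp w$, where $w$ is a function on $S^2(1/2)$, and put $W=\sqrt{1+|\nabla w|^2}$. The three directions tangent to $S^3$ are principal, with curvature $\exp(-w)/W$, which is therefore $\kappa_3$. The equation $H+\gamma\kappa_3=5+\gamma$ becomes
$$-{\rm div}\Big(\frac{\nabla w}W\Big)+(5+\gamma)\Big(\frac1W-\exp w\Big)=0\qquad\mbox{on }S^2(1/2).$$
Its linearization at the solution $w=0$ is $-\Delta-(5+\gamma)$. On axially symmetric functions, $8$ is a simple eigenvalue of $-\Delta$, and it is crossed transversally at $\gamma=3$. The Crandall--Rabinowitz theorem \cite{CRa} gives nonconstant solutions with $\gamma$ close to $3$. By \eqref{median}, their graphs are elliptic Weingarten hypersurfaces, and they are not slices.
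\end{proof}

\end{document}
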